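\documentclass{amsart}

\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\renewcommand\le\leqslant
\renewcommand\ge\geqslant
\newcommand\sD{\mathcal D}
\newcommand\KM{\ensuremath{\bm{\mathsf{KM}}}}
\newcommand\IPC{\ensuremath{\bm{\mathsf{IPC}}}}
\newcommand\brk[1]{\langle#1\rangle}
\newcommand\up{{\uparrow}}
\newcommand\down{{\downarrow}}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Spec}{Spec}

\title{A Kuznetsov-Muravitsky enrichment inside a reduced power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

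The calculus \KM, named after A.~V.~Kuznetsov and A.~Yu.~Muravitsky, adds a provability modality to the intuitionistic propositional calculus \IPC. A basic fact about it, due to Kuznetsov \cite{Kuznetsov}, is that
\begin{equation*}\label{K}
\KM+A\vdash B\iff\IPC+A\vdash B
\tag{K}
\end{equation*}
whenever $A$ and $B$ do not contain the modality. Kuznetsov outlined a syntactic proof, and Muravitsky supplied the details in \cite{MurEq}.

The algebraic models of the calculus, called \emph{\KM-algebras}, are Heyting algebras carrying an operation $\Delta$ such that, for all $x$ and $y$,
\begin{equation}\label{axioms}
x\le\Delta x,\qquad \Delta x\to x=x,\qquad \Delta x\le y\lor(y\to x).
\end{equation}
The algebraic counterpart of \eqref{K} is the following embedding theorem: \emph{every Heyting algebra $H$ embeds into a \KM-algebra whose Heyting reduct lies in the variety generated by $H$.}

This theorem was first obtained as a consequence of \eqref{K}; see \cite[\S1]{Mur} for its history. That route involves normalizing derivations, transforming them line by line, applying algebraic completeness, and then passing from generation of varieties to embeddings. An explicit construction using prime filters was proposed in \cite{Mur}. The closest work to ours is that of Jibladze and E.~Kuznetsov \cite[Theorem 4.3]{JK}, which is purely algebraic. They adjoin a single value of $\Delta$, prove that this step is injective and preserves the values already present, use a universal property to compare successive steps, and take two kinds of direct limits.

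In this paper the embedding theorem is proved by one explicit construction, with no intermediate extensions. We regard the expressions $\Delta t$, nested ones included, as unknowns, and observe that any finite set of instances of \eqref{axioms} has a solution \emph{in $H$ itself}. All instances then hold at once in a reduced power of $H$, and the values of the terms there form the required \KM-algebra. Injectivity and membership in the variety are automatic for reduced powers. The same argument shows that one can even keep the universal theory of $H$.

Two ingredients are borrowed. The substitution that eliminates an unknown is the one Kuznetsov applied to derivations (see the proof of \cite[Proposition 3.1]{MurEq}), and the inequality behind it also appears in \cite[Corollary 3.3]{JK}. Passing from finite solvability to a reduced power is the usual algebraic form of compactness \cite{FMS}. Our contribution is to perform the elimination inside $H$, which makes the other parts of the earlier arguments unnecessary. No result of those papers is assumed in the proof.

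After two elementary facts in \S\ref{prelim}, we solve the finite systems in \S\ref{finite} and obtain the embedding in \S\ref{final}, where the proof ends. The last section is a supplement comparing the constructions. It answers the questions raised in \cite{JK} negatively, by an example which also shows that one assertion of \cite{Mur} and one of \cite{JK} need correction.

\section{Preliminaries}\label{prelim}

Let $H$ be a Heyting algebra. An element $d$ is \emph{dense over} $a$ if $a\le d$ and $d\to a=a$. We write $\sD_a(H)$ for the set of such $d$. The following is well known.

\begin{Proposition}\label{dense}
The set $\sD_a(H)$ is closed under finite meets, and consists exactly of the elements $y\lor(y\to a)$ with $y\in H$.
\end{Proposition}
\begin{proof}
Closure under meets follows from $(d\land d')\to a=d\to(d'\to a)$. The element $y\lor(y\to a)$ lies above $a$, and
\[
(y\lor(y\to a))\to a=(y\to a)\land((y\to a)\to a)=a.
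\]
Conversely, if $d$ is dense over $a$ then $d=d\lor(d\to a)$.
\end{proof}

Thus \eqref{axioms} says exactly that $\Delta x$ is the least element dense over $x$.

A \emph{polynomial} is a map $H^n\to H$ built from variables and elements of $H$ by means of $\land$, $\lor$ and $\to$.

\begin{Proposition}\label{post}
Every polynomial $f$ in one variable satisfies $f(1)\le f(f(1))$.
\end{Proposition}
\begin{proof}
Put $c=f(1)$. Modulo the principal filter of $c$ we have $c\equiv1$, hence $f(c)\equiv f(1)=c\equiv1$. So $f(c)$ lies in this filter.
\end{proof}

\section{The finite systems}\label{finite}

\begin{Lemma}\label{solve}
For $1\le i\le n$, let $a_i(x_1,\dots,x_{i-1})$ and $f_i(x_1,\dots,x_n)$ be polynomials such that $f_i$ is dense over $a_i$ at every point of $H^n$. Then there are $x_1,\dots,x_n\in H$ such that, for each $i$,
\[
x_i\text{ is dense over }a_i(x_1,\dots,x_{i-1})\qquad\text{and}\qquad x_i\le f_i(x_1,\dots,x_n).
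\]
\end{Lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being empty. Write $x'=(x_1,\dots,x_{n-1})$ and put $g(x')=f_n(x',1)$. Whatever $x'$ is, the choice $x_n=g(x')$ meets both requirements for $i=n$. Indeed, $g(x')$ is dense over $a_n(x')$ by hypothesis, and $g(x')\le f_n(x',g(x'))$ by Proposition \ref{post}. It remains to choose $x'$ by the induction hypothesis, applied to the polynomials $a_i$ and $f_i(x',g(x'))$ for $i<n$.
\end{proof}

\begin{Definition}
Let $T$ be the set of formal terms built from the elements of $H$ with the symbols $\land$, $\lor$, $\to$ and $\Delta$. A \emph{valuation} is a map $v:T\to H$ which fixes the elements of $H$ and preserves $\land$, $\lor$ and $\to$. Let $V$ be the set of all valuations. For finite $S\subseteq T$, let $V_S$ consist of those $v\in V$ for which
\begin{equation}\label{instances}
v(\Delta t)\text{ is dense over }v(t)\qquad\text{and}\qquad v(\Delta t)\le v(s)\lor(v(s)\to v(t))
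\end{equation}
for all $s,t\in S$.
\end{Definition}

A valuation is not required to respect $\Delta$ in any way. The values $v(\Delta t)$, $t\in T$, can be prescribed arbitrarily, and they determine $v$.

\begin{Proposition}\label{nonempty}
Each $V_S$ is nonempty.
\end{Proposition}
\begin{proof}
Enlarging $S$ only shrinks $V_S$, so assume that $S$ is closed under subterms. List its members as $t_1,\dots,t_n$ in order of nondecreasing length. For $x\in H^n$, let $v_x$ be the valuation with $v_x(\Delta t_i)=x_i$, and $v_x(\Delta t)=1$ for $t\notin S$. If $\Delta t$ is a subterm of $t_i$, then $t=t_j$ for some $j<i$. Hence $a_i(x)=v_x(t_i)$ is a polynomial in $x_1,\dots,x_{i-1}$ alone. By Proposition \ref{dense}, the polynomial
\[
f_i=\bigwedge_{j=1}^n\bigl(a_j\lor(a_j\to a_i)\bigr)
\]
is everywhere dense over $a_i$. For the $x$ given by Lemma \ref{solve} we have $v_x\in V_S$.
\end{proof}

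\section{The embedding}\label{final}

Call two maps $V\to H$ equivalent if they agree on some $V_S$. Since $V_{S\cup S'}\subseteq V_S\cap V_{S'}$, this is a congruence of the Heyting algebra $H^V$. The quotient $H^*$ is a reduced power of $H$. For $t\in T$, let $[t]\in H^*$ be the class of the map $v\mapsto v(t)$, and put
\[
K=\{[t]\mid t\in T\}.
\]

\begin{Theorem}\label{main}
For every Heyting algebra $H$, the set $K$ is a Heyting subalgebra of $H^*$ lying in the variety of $H$, and it is a \KM-algebra with $\Delta[t]=[\Delta t]$. The map $h\mapsto[h]$ embeds $H$ into $K$.
\end{Theorem}
\begin{proof}
The map $h\mapsto[h]$ is the diagonal homomorphism $H\to H^V$ followed by the quotient map. It is injective because distinct constants cannot agree on a nonempty set $V_S$. The set $K$ contains its image, and is closed under $\land$, $\lor$ and $\to$ because valuations preserve them. So $K$ is a subalgebra of a quotient of a power of $H$, and lies in the variety of $H$.

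For any $s,t\in T$, the relations \eqref{instances} hold throughout $V_{\{s,t\}}$. Therefore, in $K$,
\[
[\Delta t]\text{ is dense over }[t]\qquad\text{and}\qquad[\Delta t]\le[s]\lor([s]\to[t]).
\]
Since $[s]$ ranges over all of $K$, Proposition \ref{dense} shows that $[\Delta t]$ is the least element of $\sD_{[t]}(K)$. In particular it depends only on $[t]$, and the operation $\Delta[t]=[\Delta t]$ satisfies \eqref{axioms}.
\end{proof}

\begin{Remark}
The additional properties established for one step in \cite[Theorem 3.1 and Remark 3.4]{JK} hold for $K$ too. As $H$ is embedded diagonally, every Heyting identity \emph{with constants from $H$} that holds in $H$ passes to $H^V$, to $H^*$ and to $K$. If $\sD_b(H)$ has a least element $c$, then $c\le y\lor(y\to b)$ is such an identity, so $\Delta[b]=[c]$. Thus all values of $\Delta$ that exist in $H$ are preserved. Note also that the construction involves no choices.
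\end{Remark}

\begin{Corollary}
Every Heyting algebra $H$ embeds into a \KM-algebra whose Heyting reduct is a subalgebra of an ultrapower of $H$, and hence satisfies the same universal sentences as $H$.
\end{Corollary}
\begin{proof}
By Proposition \ref{nonempty}, some ultrafilter on $V$ contains all the $V_S$. The proof of Theorem \ref{main} applies with the corresponding ultrapower in place of $H^*$.
\end{proof}

\section{Relation to the earlier constructions}\label{relation}

Let $\sigma:H\to\Up(\Spec H)$ be the Stone embedding into the algebra of upper sets of prime filters. For $a\in H$, the algebra constructed in \cite{Mur} contains the subalgebra $\delta[H_a]$ of $\Up(\Spec H)$ generated by $\sigma(H)$ and
\[
\sigma(a)\cup\max(\Spec H\setminus\sigma(a)).
\]
Jibladze and Kuznetsov ask whether their enrichment is isomorphic to Muravitsky's. In \cite[\S5]{JK} they also ask about a statement which would make $\delta[H_a]$ a quotient of a subalgebra of a power of $H$. The next proposition answers both questions negatively, and shows that $K$ too can differ from Muravitsky's algebra.

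We use Esakia duality \cite{Esakia}. An \emph{Esakia space} is a partially ordered Stone space $X$ in which $\up x$ is closed for each point $x$, and $\down U$ is clopen for each clopen $U$. Its clopen upper sets form a subalgebra $H$ of $\Up(X)$, and $X$ can be identified with $\Spec H$ so that $\sigma$ is the inclusion. A \emph{p-morphism} is a map $g$ of posets with $g(\up x)=\up g(x)$ for all $x$. We also use Jankov's lemma (see \cite{BB}) in its dual form: if $F$ is a finite poset with a least element and $\Up(F)$ lies in the variety of $H$, then some closed upper set of $X$ has a continuous p-morphism onto the discrete space $F$.

\begin{Proposition}\label{example}
There is a Heyting algebra $H$ such that $\delta[H_0]$ does not lie in the variety of $H$.
\end{Proposition}
\begin{proof}
Let $X$ have points $w_n,u_n,r_n$ for $n\ge0$, points $m_0,m_1,m_2,r_\infty$, and a least element $\bot$. The rest of the order is generated by
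\[
u_n<w_n,\qquad r_n<u_n,u_{n+1},u_{n+2},\qquad r_\infty<m_0,m_1,m_2.
\]
For $i=0,1,2$ put $h_i=\{m_i\}\cup\{u_n,w_n\mid n\equiv i\bmod 3\}$. Let $k=h_0\cup h_1\cup h_2$ and $R=\{r_n\mid n<\infty\}$. Make $h_i$ and $R\cup\{r_\infty\}$ one-point compactifications of discrete sets, with limit points $m_i$ and $r_\infty$, and let $X$ be the topological sum of these four spaces and $\{\bot\}$.

Each $\up x$ is finite or equal to $X$. For isolated $x$, the set $\down x$ consists of finitely many isolated points. If $U\subseteq h_i$ is a neighbourhood of $m_i$, then $\down U$ is a cofinite subset of $h_i\cup R\cup\{r_\infty,\bot\}$ containing $m_i$ and $r_\infty$. If $U\subseteq R\cup\{r_\infty\}$ is a neighbourhood of $r_\infty$, then $\down U=U\cup\{\bot\}$. Hence $X$ is an Esakia space. Let $H$ be its algebra of clopen upper sets. Then $\delta[H_0]$ is generated by $H$ and $M=\max X$.

Collapse each of the sets $W_i=h_i\cap M$, $U_i=h_i\setminus M$ and $R$ to a point. This gives a p-morphism from $X$ onto the nine-element poset $F$ with least element $\bot$ and with $R<U_i<W_i$ and $r_\infty<W_i$ for all $i$. The preimages of $\up W_i$, $\up U_i$, $\up r_\infty$, $\up R$ and $\up\bot$ are, respectively,
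\[
h_i\cap M,\qquad h_i,\qquad k\to M,\qquad(k\to M)\to k,\qquad X.
\]
So taking preimages embeds $\Up(F)$ into $\delta[H_0]$.

Suppose that $\delta[H_0]$ lies in the variety of $H$. Jankov's lemma then gives a continuous p-morphism $g$ from a closed upper set of $X$ onto $F$. The \emph{depth} of $x$ is the largest size of a chain in $\up x$, and p-morphisms do not increase it. In both $X$ and $F$ the only point of depth $4$ is $\bot$. So $g$ is defined on all of $X$, and $g^{-1}(\bot)=\{\bot\}$. Since $R$ has depth $3$ in $F$, we have $g(r_n)=R$ for some $n<\infty$.

Both $\up r_n$ and $\up R$ have seven elements, so $g$ restricts to an order isomorphism between them. Hence $g(u_{n+1})$ and $g(u_{n+2})$ are two distinct points among the $U_i$. The point $g(r_{n+1})$ lies below both and is not $\bot$, so it is $R$. By induction $g(r_j)=R$ for all finite $j\ge n$, and by continuity $g(r_\infty)=R$. This is impossible, as $r_\infty$ has depth $2$.
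\end{proof}

In particular Theorem 2.1 of the preprint \cite{Mur}, which asserts that the construction given there preserves the variety, does not hold as stated. This does not affect the syntactic proof of \eqref{K}.

\begin{Remark}
We do not identify $K$ with the algebra of \cite{JK} either. The same example shows that, contrary to \cite[Corollary 4.2]{JK}, the result of two one-step enrichments can depend on their order.

By \cite[Remark 3.5]{JK}, the one-step enrichment $A\brk{\Delta(a)}$ is the algebra of polynomial functions of $d\in\sD_a(A)$, modulo the filter generated by the functions $d\mapsto(d\to d_0)$ for $d_0\in\sD_a(A)$. The class of the identity function is $\Delta(a)$. Since $d\equiv d\land d_0$ modulo $d\to d_0$, two polynomials are identified exactly when they agree for all sufficiently small $d\in\sD_a(A)$.

With $H$ as above, put $H'=H\brk{\Delta(h_1)}$ and $p_i(x)=k\lor(h_i\to x)$. Let $y\in\sD_{h_0}(H')$ be represented by a polynomial $\eta$. Every $d\in\sD_{h_1}(H)$ is congruent to $1$ modulo $h_1$, so $c=p_1(\eta(d))$ does not depend on $d$, and $p_1(y)=c\in H$. For small $d$ the set $\eta(d)$ is dense over $h_0$, hence contains $M$. So the clopen set $c$ contains $k$, $r_\infty$, and all $r_n$ from some index $N$ on. On the other hand,
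\[
d_0=k\setminus\{u_n\in h_0\mid n\le N+2\}
\]
is dense over $h_1$, and for $d\le d_0$ the set $p_0(d)$ omits $\bot,r_0,\dots,r_N$, so that $p_0(d)<c$. Thus $p_0(\Delta(h_1))<p_1(y)$ for every $y\in\sD_{h_0}(H')$, and consequently
\[
p_0(\Delta(h_1))<p_1(\Delta(h_0))\quad\text{in }H\brk{\Delta(h_1)}\brk{\Delta(h_0)}.
\]
The same argument with $h_0$ and $h_1$ interchanged gives the opposite strict inequality in $H\brk{\Delta(h_0)}\brk{\Delta(h_1)}$. So no isomorphism between these algebras fixes $H$.

The one-step theorem of \cite{JK} is unaffected, and it still yields the embedding theorem if it is iterated transfinitely along chosen well-orderings. The construction of \S\ref{final} needs neither the iteration nor these choices.
\end{Remark}

\end{document}
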